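\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\NM}{NM}
\DeclareMathOperator{\bNM}{bNM}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Amp}{Amp}
\newcommand{\mov}{\textup{mov}^1}
\newcommand{\bmov}{\textup{b-mov}^1}

\begin{document}

\title{A short proof of the duality for the mobile cone}
\author{Claude}
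\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Choi's theorem that, in the $(K+B)$-negative part for a
$\Q$-factorial klt pair $(X,B)$, the dual of the mobile cone is spanned by curves
birationally movable in codimension $1$. The required curve is read off from the first
step of a minimal model program which is not a flip. The argument extends to higher
codimension.
\end{abstract}

\maketitle

\section{Introduction}\label{section-intro}

Throughout, $X$ is a $\Q$-factorial normal projective variety of dimension $n$, and the
ground field $k$ is algebraically closed of characteristic $0$. Of the three cones
$$
\Nef(X)\subseteq\ol\Mob(X)\subseteq\ol\Eff(X)
$$
of nef, mobile and pseudoeffective divisors, the outer two are cut out by curves on $X$.
Kleiman's criterion identifies $\Nef(X)^\vee$ with the Mori cone $\ol\NE(X)$, and
Boucksom, Demailly, P\u aun and Peternell \cite{bdpp} identified $\ol\Eff(X)^\vee$ with the
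cone $\ol\NM(X)$ of movable curves.

For the middle cone one would try the curves that sweep out a divisor. Payne \cite{payne}
found a toric threefold on which they do not suffice. He restored the duality for toric
varieties by admitting such curves on all small $\Q$-factorial modifications of $X$, and
asked whether this works in general. Write $\ol\bNM^1(X)\subseteq\N_1(X)$ for the closed
cone spanned by this larger collection of curves (Definition \ref{def-curves}). The main
theorem of Choi's paper \cite{choi} is the following partial answer.

\begin{theorem}[{\cite[Theorem 1.1]{choi}}]\label{thrm-main}
For every $\Q$-factorial projective klt pair $(X,B)$,
$$
\ol\NE(X)_{K+B\geq 0}+\ol\Mob(X)^{\vee}=\ol\NE(X)_{K+B\geq 0}+\ol\bNM^1(X).
$$
\end{theorem}

The proof in \cite{choi} takes a big divisor on the boundary of $\ol\Mob(X)$ and makes it nef
on a log terminal model given by \cite{bchm}. It then studies a divisorial component of the
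augmented base locus. Besides \cite{bchm}, it uses the duality of \cite{bdpp}, a description of
$\ol\Mob(X)$ and its interior by the loci $\mathbf B_-$ and $\mathbf B_+$, Kawamata's
description of the divisors contracted by a log terminal model, the behavior of $\mathbf B_+$
under birational pullback \cite{bbp}, Nakamaye's theorem, and the Khovanskii--Teissier inequality.

We keep \cite{bchm} and remove the other six ingredients. To do so, we do not pass to the
boundary of the cone, and we use the steps of the log minimal model program (LMMP) rather
than its end product. Let $D=K+B+A$ with $A$ ample, and run the LMMP for $D$ as long as it
performs flips. If $D$ becomes nef, then $D\in\ol\Mob(X)$. Otherwise we reach a divisorial
contraction or a Mori fiber space on a small modification of $X$, and its fibers contain a
$D$-negative curve movable in codimension $1$. Theorem \ref{thrm-main} follows from this
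dichotomy by separating convex sets.

The individual ideas have precedents. The passage to divisors $K+B+A$ and the use of Mori
fiber spaces to produce curves come from the work of Araujo \cite{araujo} and Lehmann
\cite{leh} on $\ol\NM(X)$. The first of these is also used in \cite{choi}. That a program
consisting of flips exhibits a divisor as a limit of mobile divisors appears in Fujino
\cite[Section 2]{fujino}. Boucksom, Broustet and Pacienza \cite{bbp} prove that base loci are
uniruled by following a subvariety through the LMMP until it is contracted or flipped.

Among later works, Choi \cite{choi2} extended the duality to every codimension by means of
the LMMP (we rely on \cite{bdps} and \cite{dr} for the content of that paper), and Choi and
Gongyo \cite{cg} proved a corresponding cone theorem. Brambilla, Dumitrescu, Postinghel and
Santana S\'anchez \cite[Theorem 4.3]{bdps} reproved the duality for Mori dream spaces by
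crossing the facets of the cone. Their argument rests on the finite Mori chamber
decomposition, which a general klt pair does not have. Denisi and R\'ios Ortiz \cite{dr}
treated hyper-K\"ahler manifolds. Lehmann \cite{leh2} characterized the mobile cone of any
smooth variety in a different way, by a nonlinear transform of divisors to higher models.

\bigskip

Section \ref{section-pre} fixes the notation and states the two theorems that we quote.
Section \ref{section-mobile} contains the proof of Theorem \ref{thrm-main}.
Section \ref{section-higher}, which is not needed for that proof, carries the argument over to
higher codimension.

\section{Preliminaries}\label{section-pre}

Divisors are $\R$-divisors, and we often identify a divisor with its class in $\N^1(X)$.
Curves and subvarieties are closed, irreducible and reduced. We write $K=K_X$ and follow
\cite{komo} for the language of the LMMP. The boundary of a klt pair is effective.
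For a cone $V$, we denote by $V^\vee$ the cone of classes that are nonnegative on $V$.
The part of $\ol\NE(X)$ on which a divisor $D$ is nonnegative is $\ol\NE(X)_{D\geq0}$.

A big divisor $D$ is \emph{mobile} if for each prime divisor $E$ there is an effective
$G\sim_\R D$ with $E\not\subseteq\Supp G$. The classes of mobile divisors span the closed convex
cone $\ol\Mob(X)$. It contains $\Nef(X)$, because ample $\Q$-divisors are mobile.

By a \emph{small modification} of $X$ we mean a $\Q$-factorial normal projective variety $X'$
together with a birational map $X\dashrightarrow X'$ that is an isomorphism in codimension $1$.
The identity is allowed. The birational transform $D\mapsto D'$ is a bijection on divisors
which preserves effectivity, $\R$-linear equivalence and spaces of sections, hence also mobility.
It also preserves numerical equivalence. Indeed, let $p:W\to X$ and $q:W\to X'$ be a common
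resolution and let $D\equiv0$. Then $p^*D-q^*D'$ is $q$-exceptional and numerically trivial over
$X'$, so it is zero by the negativity lemma \cite[Lemma 3.39]{komo}, and $D'\equiv0$.
As in \cite{payne} and \cite{choi}, we therefore identify $\N^1(X')$ with $\N^1(X)$ and, dually,
$\N_1(X')$ with $\N_1(X)$. Then
\begin{equation}\label{eq-nef}
\Nef(X')\subseteq\ol\Mob(X')=\ol\Mob(X).
\end{equation}

A family of curves is always parametrized by an irreducible variety, so its members are
numerically equivalent. It \emph{sweeps out} a subvariety $S$ if the union of its members is a
dense subset of $S$.

\begin{definition}[{\cite[Definition 3.6]{choi}}]\label{def-curves}
A \emph{$\mov$-curve} is a member of a family of curves that sweeps out a subvariety of
codimension at most $1$. A \emph{$\bmov$-curve} of $X$ is a $\mov$-curve on some small modification
of $X$. The classes of all $\bmov$-curves span the closed convex cone
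$\ol\bNM^1(X)\subseteq\N_1(X)$.
\end{definition}

Thus movable curves count as $\mov$-curves, as they do in \cite{choi}.
We quote the following two results.

\begin{theorem}[Kleiman, {\cite[Section 1.4]{laza}}, {\cite[Corollary 1.19]{komo}}]\label{thrm-kleiman}
The ample classes form an open convex cone $\Amp(X)$ with closure $\Nef(X)$, and
$\Nef(X)^\vee=\ol\NE(X)$. An ample divisor $H$ is positive on $\ol\NE(X)\setminus\{0\}$, and the sets
$\{\gamma\in\ol\NE(X)\mid H\cdot\gamma\leq c\}$ are compact.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.4.2]{bchm}}]\label{thrm-lmmp}
Let $(X,B)$ be a $\Q$-factorial projective klt pair and let $D=K+B+A$ with $A$ ample.
There is a finite sequence of birational maps of $\Q$-factorial normal projective varieties
$$
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_m
$$
with the following properties, where $D_i$ is the pushforward of $D$ to $X_i$.
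\begin{enumerate}
\item For $i<m$ there is a birational contraction $g_i:X_i\to Z_i$ of a $D_i$-negative extremal ray.
Either $g_i$ is divisorial and $X_{i+1}=Z_i$, or $g_i$ is small and $X_{i+1}$ is its flip.
\item Either $D_m$ is nef, or there is a contraction $g_m:X_m\to Z_m$ of a $D_m$-negative extremal
ray with $\dim Z_m<n$.
\end{enumerate}
\end{theorem}

This is the LMMP with scaling for a klt pair with big boundary. To match the formulation of
\cite{bchm}, take an ample $H$ with $D+H$ nef, and replace $A$ and $H$ by general $\R$-linearly
equivalent effective divisors with small coefficients. Then $(X,B+A+H)$ is klt by Bertini's
theorem, $B+A$ is big, and we scale by $H$. Like \cite{choi} and \cite{cg}, we use \cite{bchm} over
any algebraically closed field of characteristic $0$.

\begin{remark}
The existence of log terminal models, used in \cite{choi}, and Theorem \ref{thrm-lmmp} come out of
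the same induction in \cite{bchm}. Some source of small modifications is needed in any proof:
by \cite[Example 1]{payne}, Theorem \ref{thrm-main} becomes false if only curves on $X$ are allowed.
\end{remark}

\section{The dual of the mobile cone}\label{section-mobile}

We begin with two standard facts about families of curves.

\begin{lemma}\label{lem-easy}
We have $\ol\bNM^1(X)\subseteq\ol\Mob(X)^\vee\subseteq\ol\NE(X)$.
\end{lemma}

\begin{proof}
Let $D$ be mobile, and let $C$ belong to a family sweeping out a subvariety $S$ of codimension at
most $1$ in a small modification $X'$. Since $D'$ is mobile, there is an effective $G\sim_\R D'$ with
$S\not\subseteq\Supp G$. Some member $C_1$ of the family is then not contained in $\Supp G$, so
$D'\cdot C=G\cdot C_1\geq0$. This gives the first inclusion. The second is dual to
$\Nef(X)\subseteq\ol\Mob(X)$.
\end{proof}

\begin{lemma}\label{lem-fibers}
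Let $g:S\to Z$ be a morphism of projective varieties with $\dim g(S)<\dim S$.
Then $S$ is swept out by a family of curves contracted by $g$.
\end{lemma}

\begin{proof}
Choose a field $F$ with $k(g(S))\subseteq F\subseteq k(S)$ over which $k(S)$ has transcendence
degree $1$, and replace it by its algebraic closure in $k(S)$. It defines a rational map
$S\dashrightarrow T$ through which $g$ factors and whose generic fiber is a geometrically integral
curve. The closures of the general fibers form the required family.
\end{proof}

The next proposition is the geometric part of the proof.

\begin{proposition}\label{prop-criterion}
Let $(X,B)$ be a $\Q$-factorial projective klt pair and let $D=K+B+A$ with $A$ ample.
If $D$ is nonnegative on every $\bmov$-curve of $X$, then $D\in\ol\Mob(X)$.
More precisely, all the steps in Theorem \ref{thrm-lmmp} are flips and $D_m$ is nef.
\end{proposition}

\begin{proof}
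Let $i\in\{0,\dots,m\}$ be the largest index such that the first $i$ steps are flips.
Then $X_i$ is a small modification of $X$. Suppose that $D_i$ is not nef. If $i<m$, then $g_i$ is
divisorial, and we let $S$ be a prime divisor contracted by it. If $i=m$, then $\dim Z_m<n$, and we
let $S=X_m$. In both cases Lemma \ref{lem-fibers}, applied to $g_i|_S$, gives a $\mov$-curve $C$ on
$X_i$ contracted by $g_i$. Then $D_i\cdot C<0$, against the hypothesis.

Hence $D_i$ is nef. This forces $i=m$, and $D\in\ol\Mob(X)$ by \eqref{eq-nef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-main}]
Put
$$
V=\ol\NE(X)_{K+B\geq0}+\ol\bNM^1(X).
$$
By Lemma \ref{lem-easy}, it suffices to show that $\ol\Mob(X)^\vee\subseteq V$.
So let $\alpha\in\N_1(X)\setminus V$. We will find $D\in\ol\Mob(X)$ with $D\cdot\alpha<0$.

\smallskip

\noindent (Step 1)
Fix an ample divisor $H$. Both summands of $V$ are closed subcones of $\ol\NE(X)$. If a sequence
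$\beta_j+\gamma_j$ with $\beta_j,\gamma_j$ in these summands converges, then the $H$-degrees of
$\beta_j$ and $\gamma_j$ are bounded, so both converge along a subsequence by
Theorem \ref{thrm-kleiman}. Thus the convex cone $V$ is closed, and some divisor $D$ is nonnegative
on $V$ and negative on $\alpha$. After adding a small positive multiple of $H$ to $D$, we have
\begin{equation}\label{eq-separate}
D\cdot\alpha<0\qquad\text{and}\qquad D\cdot\gamma>0\quad\text{for all }\gamma\in V\setminus\{0\}.
\end{equation}

\smallskip

\noindent (Step 2)
We claim that $D-t(K+B)$ is ample for some $t>0$ (compare \cite[Lemma 4.5]{choi}).
Otherwise a hyperplane separates the convex set of these classes from the open convex cone
$\Amp(X)$. That is, some $\gamma\neq0$ in $\N_1(X)$ is nonnegative on $\Amp(X)$ and satisfies
$$
D\cdot\gamma\leq t\,(K+B)\cdot\gamma\qquad\text{for all }t>0.
$$
The first condition says that $\gamma\in\ol\NE(X)$. Letting $t\to\infty$ gives
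$(K+B)\cdot\gamma\geq0$, so $\gamma\in V$. Letting $t\to0$ gives $D\cdot\gamma\leq0$, which
contradicts \eqref{eq-separate}.

\smallskip

\noindent (Step 3)
For such a $t$ we have $\frac1tD=K+B+A$ with $A$ ample. By \eqref{eq-separate}, this divisor is
nonnegative on every $\bmov$-curve. Proposition \ref{prop-criterion} gives $D\in\ol\Mob(X)$,
as required.
\end{proof}

We recover the duality of \cite[Corollary 3.11]{choi} for varieties of Fano type.

\begin{corollary}
If $X$ carries a klt pair $(X,B)$ with $-(K+B)$ ample, then $\ol\Mob(X)^\vee=\ol\bNM^1(X)$.
\end{corollary}

\begin{proof}
In this case $\ol\NE(X)_{K+B\geq0}=\{0\}$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop-criterion} tests $D$ only on the $\mov$-curves in the fibers of
divisorial contractions and Mori fiber spaces of small modifications. So Theorem \ref{thrm-main}
holds, with the same proof, for the closed subcone of $\ol\bNM^1(X)$ that these curves span.
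For the finer study of the extremal rays, which we do not take up, see \cite[Section 4]{choi}
and \cite{cg}.
\end{remark}

\section{Higher codimension}\label{section-higher}

Fix an integer $l$ with $1\leq l\leq n-1$. Let $\ol\Amp^l(X)$ be the closed convex cone spanned by
the $\Q$-divisors whose stable base locus is empty or has codimension $>l$ \cite{payne}.
Consider the subvarieties $S$ of codimension $\leq l$ in small modifications $X'$ such that
$X'\dashrightarrow X$ is an isomorphism near the generic point of $S$. Let $\ol\bNM^l(X)$ be the
closed convex cone spanned by the members of families of curves sweeping out such an $S$
(cf.\ \cite{payne}, \cite{cg}). For $l=1$ this is the cone of Definition \ref{def-curves}, and
$\ol\bNM^1(X)\subseteq\ol\bNM^l(X)$ for all $l$.

\begin{theorem}[cf.\ \cite{choi2}]\label{thrm-higher}
For every $\Q$-factorial projective klt pair $(X,B)$,
$$
\ol\NE(X)_{K+B\geq 0}+\ol\Amp^l(X)^{\vee}=\ol\NE(X)_{K+B\geq 0}+\ol\bNM^l(X).
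$$
\end{theorem}

\begin{proof}
Let $S\subseteq X'$ be as above, and let $D$ be one of the $\Q$-divisors spanning $\ol\Amp^l(X)$.
Some effective $G\sim_\Q D$ does not contain the transform of $S$ on $X$. Then $G'$ does not
contain $S$, so $D'$ is nonnegative on any family sweeping out $S$. Since
$\Nef(X)\subseteq\ol\Amp^l(X)$, we obtain the analogue of Lemma \ref{lem-easy}:
$$
\ol\bNM^l(X)\subseteq\ol\Amp^l(X)^\vee\subseteq\ol\NE(X).
$$
Steps 1 and 2 of the proof of Theorem \ref{thrm-main} now apply unchanged. It remains to show that a
divisor $D=K+B+A$, with $A$ ample, lies in $\ol\Amp^l(X)$ if it is nonnegative on $\ol\bNM^l(X)$.

By Proposition \ref{prop-criterion}, the LMMP for $D$ consists of flips and $D_m$ is nef.
Define open sets $U_i\subseteq X$ on which $X\dashrightarrow X_i$ is an open immersion by
$$
U_0=X,\qquad U_{i+1}=U_i\setminus\Exc(g_i),
$$
where we regard $U_i$ as a subset of $X_i$ as well. Let $S$ be an irreducible component of
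$\Exc(g_i)$ that meets $U_i$. By Zariski's main theorem $\dim g_i(S)<\dim S$, so $S$ is swept out by
$D_i$-negative curves (Lemma \ref{lem-fibers}). The hypothesis on $D$ forces $S$ to have codimension
$>l$. Hence every component of $X\setminus U_m$ has codimension $>l$.

The transform on $X$ of an ample $\Q$-divisor on $X_m$ has its stable base locus in
$X\setminus U_m$. Therefore $D\in\Nef(X_m)\subseteq\ol\Amp^l(X)$.
\end{proof}

\end{document}
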